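\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\mpl}{M_{\rm Pl}}
\newcommand{\cof}{{\rm cof}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\X}{{\cal X}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Stability bounds on the quintic Horndeski coupling\\ for Vainshtein sources of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective theory of the Vainshtein mechanism in Horndeski gravity contains a scalar-tensor coupling $\beta$ that is known to destabilise screened solutions at leading order in $r_V/r$, where $r_V$ is the Vainshtein radius. We analyse short-wavelength stability without that expansion, for stationary sources of any shape, keeping all Galileon terms and the mixing with the graviton. We prove that for $\beta\neq0$ stability on a single sphere around the source bounds the enclosed scalar charge on every branch of solutions, provided the scalar has a non-zero quadratic kinetic term. For screened solutions we obtain $|\beta|\lesssim(r/r_V)^3$, and we show that this power is optimal. The previously proposed condition $\beta\lesssim(r/r_V)^2$ is therefore insufficient, by a factor of order $10^{10}$ in the case of the Earth.
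\end{abstract}

\maketitle

\section{Introduction}

Many attempts to explain cosmic acceleration add a light scalar to general relativity (GR), and must then explain why its force is not seen in the Solar System. The Vainshtein mechanism \cite{Vainshtein,Review} does so through derivative self-interactions, which weaken the force within a distance $r_V$ of a source. Koyama, Niz and Tasinato \cite{KNT} extracted the relevant interactions from the Horndeski action \cite{Horndeski}. Besides the Galileon terms \cite{NRT}, their theory has a coupling $\beta h^{\mu\nu}X^{(3)}_{\mu\nu}$, with $\beta\propto G_{5X}$, that no local field redefinition removes. The same coupling occurs in massive gravity \cite{dRG,dRGHP}.

For $\beta\ne0$, Ref.~\cite{KNT} found that the screened spherical solution has a gradient instability in vacuum, and proposed $\beta\lesssim(r_s/r_V)^2$ as the tuning needed to avoid it around a body of radius $r_s$. Berezhiani {\it et al.} \cite{Mixed} found the instability independently in massive gravity, allowing also for cosmological asymptotics. They set aside a second branch, on which the scalar cancels Newtonian gravity, on observational grounds. The effect of $G_5$ on spherical backgrounds was studied further in Ref.~\cite{KT}.

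The most general result we know of is due to Aoki and Mizuno \cite{AM}. They observed that the curvature term in the kinetic matrix of the scalar is traceless on any Ricci-flat background, so that there is an instability wherever this term dominates. Their argument takes the metric to be a solution of GR, and drops both the Galileon terms and the mixing with metric perturbations. It gives no threshold on $\beta$. It also does not cover other branches, or configurations on which the curvature term is small. Such configurations cannot be classified by assuming spherical symmetry, which can be a poor guide to screening \cite{KobTak}.

In this paper we remove these approximations for stationary solutions. We show that the full dispersion relation obeys sum rules in which the curvature does not appear. The first is the exact form of the trace argument of Ref.~\cite{AM}. The others use the scalar equation point by point, in the spirit of the treatment of the cubic Galileon in Ref.~\cite{NR}. Combined with Gauss's law, they exclude stable solutions deep inside $r_V$ on all branches when $\beta={\cal O}(1)$, and give $|\beta|\lesssim(r_s/r_V)^3$ for screened solutions. We then compute the exact threshold as $\beta\to0$ for a family of spherical solutions, which shows that the third power cannot be improved.

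\section{The effective action}

We use signature $(-+++)$ and rescale the fields so that $\mpl$ and the strong coupling scale $\Lambda$ equal one. Let $\Pi_{\mu\nu}=\partial_\mu\partial_\nu\pi$, let $e_n$ be the elementary symmetric polynomials of $\Pi^\mu{}_\nu$, and let $\X_n^{\mu\nu}=\partial e_{n+1}/\partial\Pi_{\mu\nu}$. A colon denotes contraction on two indices, so that $\X_n{:}\Pi=(n+1)e_{n+1}$, while $\tr\X_n=(4-n)e_n$. The tensor $X^{(3)}$ of Ref.~\cite{KNT} is $-6\X_3$.

After the physical metric perturbation is written as
\begin{equation}\label{phys}
h^{\rm phys}_{\mu\nu}=h_{\mu\nu}-2\xi\pi\eta_{\mu\nu}+2\alpha\,\partial_\mu\pi\partial_\nu\pi ,
\end{equation}
the Lagrangian of Ref.~\cite{KNT} reads\footnote{The last two terms follow by inserting (\ref{phys}) in $\frac12h^{\rm phys}{:}T$. They are half as large as those printed in the demixed action of Ref.~\cite{KNT}, and they reproduce the spherical equations of that paper.}
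\begin{align}
{\cal L}={}&-\tfrac14h{:}G-\sum_{n=1}^4\frac{c_n}{2n}(\partial\pi)^2e_{n-1}-b\,h{:}\X_3\nonumber\\
&+\tfrac12h{:}T-\xi\pi\,\tr T+\alpha\,\partial_\mu\pi\partial_\nu\pi\,T^{\mu\nu}.\label{action}
\end{align}
Here $G_{\mu\nu}$ is the linearised Einstein tensor of $h_{\mu\nu}$, $T_{\mu\nu}$ is conserved, and
\begin{gather}
b=3\beta,\quad c_1=\eta+6\xi^2,\quad c_2=2(\mu+6\alpha\xi),\nonumber\\
c_3=6(\nu+2\alpha^2+4\beta\xi),\quad c_4=12(\varpi+10\alpha\beta).
\end{gather}
We use $c_n,\xi,\alpha,\beta$ as the seven independent couplings.

For a tensor $R$ with the symmetries of the Riemann tensor, and symmetric tensors $U,V$, define
\begin{align}
\{R,U,V\}={}&\tfrac14\delta^{\mu_1\mu_2\mu_3\mu_4}_{\nu_1\nu_2\nu_3\nu_4}
R_{\mu_1\mu_2}{}^{\nu_1\nu_2}U_{\mu_3}^{\nu_3}V_{\mu_4}^{\nu_4},\nonumber\\
(U\wedge V)_{\mu\nu\rho\sigma}={}&U_{\mu\rho}V_{\nu\sigma}-U_{\mu\sigma}V_{\nu\rho}+(U\leftrightarrow V).
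\end{align}
If $R$ is the linearised Riemann tensor of $h$, then $\{R,U,\eta\}=-G{:}U$, and the field equations are
\begin{gather}
G_{\mu\nu}=T_{\mu\nu}-2b\,\X_{3\,\mu\nu},\label{ein}\\
{\cal F}\equiv\sum_{n=0}^4c_ne_n+b\{R,\Pi,\Pi\}=\xi\,\tr T+2\alpha\,T{:}\Pi .\label{sca}
\end{gather}
The constant $c_0$ vanishes for (\ref{action}) but will be needed shortly. By (\ref{phys}), the physical curvature is
\begin{equation}\label{Rphys}
R^{\rm phys}=R+\xi\,\Pi\wedge\eta+\alpha\,\Pi\wedge\Pi .
\end{equation}

\head{Stationary solutions.}
We call a solution {\it stationary} if $\Pi$, $R$ and $T$ do not depend on $t$ and $\Pi_{0i}=0$. It is {\it static} if, in addition, $R_{0ijk}=0$. On a stationary solution $q=\Pi^0{}_0$ is constant, and up to a linear function
\begin{equation}
\pi=\tfrac12q\,x^\mu x_\mu+\tilde\pi(\bm x).
\end{equation}
This class includes rotating sources, arbitrary stresses, and the cosmological solutions of Ref.~\cite{Mixed}.

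As for pure Galileons \cite{NRT}, $q$ can be absorbed into the couplings. Put $\Pi=q\eta+\tilde\Pi$ and
\begin{equation}\label{shiftR}
R=\tilde R+\tfrac13bq^3\,\eta\wedge\eta+bq^2\,\tilde\Pi\wedge\eta+bq\,\tilde\Pi\wedge\tilde\Pi .
\end{equation}
Comparison of (\ref{phys}) with (\ref{Rphys}) shows that this is a local redefinition of $h$. Since $\X_3(\Pi)=\sum_nq^{3-n}\X_n(\tilde\Pi)$, Eq.~(\ref{ein}) keeps its form. Using it, and writing $\tilde e_n=e_n(\tilde\Pi)$, we find
\begin{align}
\{R,\Pi,\Pi\}={}&\{\tilde R,\tilde\Pi,\tilde\Pi\}-q^2\tr T-2q\,T{:}\tilde\Pi\nonumber\\
&+b\big(8q^5+10q^4\tilde e_1+\tfrac{40}3q^3\tilde e_2\nonumber\\
&\qquad+20q^2\tilde e_3+40q\,\tilde e_4\big).
\end{align}
Hence (\ref{sca}) keeps its form too, with
\begin{gather}
c_n\to\frac{(4-n)!}{4!}\frac{d^n}{dq^n}\Big[\sum_m\binom4mc_mq^m+8b^2q^5\Big],\nonumber\\
\xi\to\xi+2\alpha q+bq^2,\qquad\alpha\to\alpha+bq,\label{shift}
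\end{gather}
and with the same $b$. These identities hold for any $\tilde\pi$, so they apply to perturbations as well. From now on we drop the tildes, and $c_n,\xi,\alpha$ stand for the shifted couplings.

The background $\Pi$ is now a spatial $3\times3$ matrix. We denote its eigenvalues by $\lambda_i$, and those of its cofactor matrix by $s_1=\lambda_2\lambda_3$, $s_2=\lambda_1\lambda_3$, $s_3=\lambda_1\lambda_2$. We also define
\begin{equation}
K_{ij}=R_{0i0j},\qquad N_{ij}=c_2\delta_{ij}-2bK_{ij}.
\end{equation}
The tidal tensor felt by matter is
\begin{equation}\label{tidal}
E_{ij}\equiv R^{\rm phys}_{0i0j}=K_{ij}-\xi\Pi_{ij}-\kappa\,\delta_{ij},
\end{equation}
where the constant $\kappa$ is a polynomial in $q$ and the couplings that vanishes at $q=0$. Since $\{R,\Pi,\Pi\}=-2K{:}\cof\Pi$, the left side of (\ref{sca}) is
\begin{equation}\label{F}
{\cal F}=c_0+c_1e_1+N{:}\cof\Pi+c_3e_3 .
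\end{equation}
In vacuum ${\cal F}=0$, and (\ref{ein}) gives $\tr K=R_{00}=be_3$, that is,
\begin{equation}\label{trN}
\tr N=3c_2-2b^2e_3 .
\end{equation}

\section{Perturbations with scalar-tensor mixing}

At a vacuum point, consider short-wavelength perturbations $(\varphi,\delta h)e^{ik\cdot x}$ with $k^\mu=(\omega,\bm k)$, and couple $\varphi$ to a test source $j$. Introduce
\begin{equation}
Z^{\mu\nu}=\frac{\partial{\cal F}}{\partial\Pi_{\mu\nu}}\Big|_R,\qquad
S=\frac{d}{d\epsilon}\X_3(\Pi+\epsilon\,kk)\Big|_{\epsilon=0},
\end{equation}
and note that $S^{\mu\nu}k_\nu=0$. With $\delta R=\frac12(kk)\wedge\delta h$, Eqs.~(\ref{ein}) and (\ref{sca}) become
\begin{equation}
\delta G=2bS\varphi,\qquad Z^{\mu\nu}k_\mu k_\nu\,\varphi-b\,S{:}\delta h=j .
\end{equation}
Up to a gauge transformation, the first equation gives $\delta h=4b\varphi(S-\frac12\eta\,\tr S)/k^\mu k_\mu$. Then $\varphi=j/D$, where
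\begin{equation}\label{D}
D(\omega,\bm k)=Z^{\mu\nu}k_\mu k_\nu-\frac{2b^2W}{\bm k^2-\omega^2}
\end{equation}
and $W=2S{:}S-(\tr S)^2$. Clearing the denominator gives a quartic, in accordance with the general analysis of Horndeski characteristics in Ref.~\cite{Reall}.

We call the background {\it stable} at the point if, for all real $\bm k\ne0$, the modes have real frequency and positive energy:
\begin{equation}\label{KL}
\frac1D=\sum_a\frac{r_a}{\omega_a-\omega},\qquad\omega_a\in\mathbb R,\quad r_a\omega_a>0 .
\end{equation}
For a static background without mixing, this is the positivity of the kinetic and gradient coefficients used in Ref.~\cite{KNT}.

Two limits of (\ref{D}) are simple. For $\omega=0$ the only non-zero component of $S$ is $S^0{}_0=\bm k\cdot\cof\Pi\,\bm k$. For $\bm k=0$, $S$ is spatial and equals $-\omega^2\cof\Pi$. In an orthonormal eigenbasis $\bm v_i$ of $\Pi$ we therefore have
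\begin{align}
D_i&\equiv D(0,\bm v_i)=Z_{ii}-2b^2s_i^2,\label{Di}\\
D_0&\equiv-\lim_{\omega\to\infty}\frac D{\omega^2}=Z^0{}_0-2b^2\Big(2\sum_is_i^2-e_2^2\Big).\label{D0}
\end{align}
Repeated indices are not summed in this basis. At $\omega=0$ the right side of (\ref{KL}) is positive. If $D_0\neq0$, expanding (\ref{KL}) at large $\omega$ gives $1/D_0=\sum_ar_a\omega_a>0$. Thus stability implies
\begin{equation}\label{nec}
D_0\ge0,\qquad D(0,\bm k)\ge0\quad\hbox{for all }\bm k\neq0 .
\end{equation}
In particular $D_i\geq 0$, and the spatial matrix $Z_{ij}$ is positive semidefinite. Our bounds use only (\ref{nec}).

On a static background the strict form of (\ref{nec}) is also sufficient. There $D$ is even in $\omega$, and polynomial division gives
\begin{equation}
D=-D_0\omega^2+f(\bm k)-\frac{2b^2W_*}{\bm k^2-\omega^2},
\end{equation}
where $W_*$ is the value of $W$ on the light cone. For null $k$, transversality makes $W_*$ twice the squared norm of the transverse traceless part of $S$, so $W_*\ge0$. If $D_0>0$, then $D$ decreases with $\omega^2$ on each side of the pole. Its zeros are then simple, real in $\omega^2$ and have the residues required in (\ref{KL}), and they all lie at $\omega^2>0$ exactly when $D(0,\bm k)>0$. If $D(0,\bm k)<0$, one zero has $\omega^2<0$, and the corresponding mode grows at a rate proportional to $|\bm k|$. Modes with $\varphi=0$ obey $\delta G=0$ and are ordinary gravitons.

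\section{Sources of arbitrary shape}\label{general}

Consider a smooth stationary solution in a neighbourhood of the ball $r\le r_0$, with $T_{\mu\nu}$ supported in $r<r_0$ and mass $M=\int T_{00}\,d^3x>0$. As in Ref.~\cite{KNT}, and with units restored, let
\begin{equation}
A=\frac{M}{8\pi\mpl\Lambda^3r_0^3}=\Big(\frac{r_V}{r_0}\Big)^3 .
\end{equation}
We impose no spatial symmetry and no condition at infinity. Put $\gamma=\max_{0\le n\le4}|c_n|$. The letter $C$ denotes constants that depend only on upper bounds for $|q|$ and for the moduli of the couplings. Constants $C'$ may also depend on a lower bound for $|c_1|$. Neither depends on the source, and both stay finite as $\beta\to0$.

\head{Theorem.} {\it Let $\beta\ne0$, and let the solution be stable at every point of the sphere $r=r_0$.

(i) If $c_1\ne0$, then
\begin{equation}\label{thm1}
|\xi|A\le C'\beta^{-4}.
\end{equation}

(ii) Suppose that all eigenvalues of the tidal tensor $E_{ij}$ on the sphere have modulus at least $\theta A$, for some $\theta>0$. Then, for any values of the $c_n$, either $|\xi|A\le C$ or}
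\begin{equation}\label{thm2}
|\beta|\le\frac{50\gamma+C|\beta|^{1/3}}{\theta}\Big(\frac{r_0}{r_V}\Big)^3 .
\end{equation}

\smallskip
Part (i) does not assume that GR is recovered. In part (ii), the first alternative says that the sphere is not deep in the non-linear region of the scalar charge $\xi M$.

The hypothesis of (ii) is a weak form of screening. The Newtonian tidal tensor of a spherical body has eigenvalues $(-2A,A,A)$, for which $\theta=1$. For any non-negative density supported in $r\le r_s=\epsilon r_0$, it differs from this by at most $6\epsilon(1-\epsilon)^{-4}A$ in operator norm, because the third derivative of $1/r$ has norm $6/r^4$. So for any shape one may take $r_0=20r_s$ and $\theta=1/2$, as soon as $E_{ij}$ is Newtonian there to within $A/10$.

The rest of this section is the proof. We first work at a single vacuum point at which (\ref{nec}) holds.

\head{Sum rules.}
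Write $(N\times\Pi)_{ij}=\sum\epsilon_{ikl}\epsilon_{jmn}N_{km}\Pi_{ln}$. From (\ref{F}), the spatial part of $Z$ is $c_1+N\times\Pi+c_3\cof\Pi$. In the eigenbasis of $\Pi$, and up to permutations of the indices,
\begin{align}
Z_{33}&=c_1+c_3s_3+N_{11}\lambda_2+N_{22}\lambda_1,\label{Zd}\\
Z_{13}&=-\lambda_2N_{13}.\label{Zo}
\end{align}
We do not assume that $N$ is diagonal in this basis.

The curvature contributes $2b\{R,\Pi,\eta\}=-2b\,G{:}\Pi=16b^2e_4$ to the four-dimensional trace of $Z$, and $e_4=0$. Adding (\ref{Di}) and (\ref{D0}), and using $\sum_is_i=e_2$, we obtain
\begin{multline}\label{S1}
D_0+\sum_iD_i+2b^2\sum_{i<j}(s_i-s_j)^2\\
=4c_1+3c_2e_1+2c_3e_2+c_4e_3 .
\end{multline}
By (\ref{Zd}), the equation ${\cal F}=0$ can be written, for each $i$, as
\begin{equation}\label{star}
\lambda_iZ_{ii}+N_{ii}s_i+c_1(e_1-\lambda_i)+c_0=0 .
\end{equation}
Multiply by $\lambda_i$ and sum. Since $\lambda_is_i=e_3$, only the trace of $N$ appears, and it is fixed by (\ref{trN}). The result is
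\begin{equation}\label{S2}
\sum_i\lambda_i^2D_i+4b^2e_3^2=-c_0e_1-2c_1e_2-3c_2e_3 .
\end{equation}
Summing (\ref{star}) without weights and using ${\cal F}=0$ once more gives
\begin{equation}\label{S3}
\sum_i\lambda_iZ_{ii}=-2c_0-c_1e_1+c_3e_3 .
\end{equation}

Every term on the left of (\ref{S1}) and (\ref{S2}) is non-negative, and the terms proportional to $b^2$ are of higher degree in $\Pi$ than the right sides. The mixing is essential here. Without it the $b^2$ term in (\ref{S1}) would be absent, and the one in (\ref{S2}) would be negative.

Order the moduli $\ell_i=|\lambda_i|$ as $\ell_1\ge\ell_2\ge\ell_3$, and set
\begin{equation}
Y=\ell_1(1+\ell_2+\ell_2\ell_3).
\end{equation}
If $\ell_1\ge4$, the right sides of (\ref{S1}) and (\ref{S2}) are at most $10\gamma Y$ and $6\gamma Y$. It follows that
\begin{align}
b^2e_3^2&\le\tfrac32\gamma Y,&\ell_i^2Z_{ii}&\le6\gamma Y,\label{est1}\\
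b^2s_3^2&\le9\gamma Y,&Z_{ii}&\le28\gamma Y.\label{est2}
\end{align}
Indeed, (\ref{est1}) follows from (\ref{S2}) and $\ell_i^2Z_{ii}=\ell_i^2D_i+2b^2e_3^2$. The bound on $s_3$ follows from that on $e_3$ if $\ell_3\ge1$. If $\ell_3<1$ it follows from (\ref{S1}), because $|s_3-s_1|\ge\frac34|s_3|$. The last bound follows from (\ref{Di}), $D_i\le10\gamma Y$ and $|s_i|\le|s_3|$. We now distinguish three cases.

\head{Case I: $\ell_1<4$.}
Equations (\ref{S1}) and (\ref{Di}) give $Z_{ii}\le C$. By positivity, all components $Z_{ij}$ are bounded by $C$, however large the curvature is.

\head{Case II: $\ell_1\ge4$ and $\ell_2\ge1$.}
Here $Y\le\ell_1\ell_2(2+\ell_3)$, so
\begin{equation}\label{Y2}
Y^2\le5\ell_1^2\ell_2^2(1+\ell_3^2)=5(s_3^2+e_3^2).
\end{equation}
With (\ref{est1}) and (\ref{est2}) this yields
\begin{equation}\label{YII}
\ell_3^3\le Y\le53\gamma/b^2 .
\end{equation}
The same estimates give $Z_{33}\le34\gamma Y/(1+\ell_3^2)$. Since $\ell_3(2+\ell_3)\le2(1+\ell_3^2)$, we have $\ell_3Z_{33}\le68\gamma\ell_1\ell_2$, and (\ref{star}) with $i=3$ gives $|N_{33}|\le71\gamma$. Positivity of $Z_{ij}$, (\ref{est1}) and (\ref{Y2}) give
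\begin{align}
Z_{13}^2&\le Z_{11}Z_{33}\le1020\,\gamma^2\ell_2^2,\nonumber\\
Z_{23}^2&\le Z_{22}Z_{33}\le1020\,\gamma^2\ell_1^2 .
\end{align}
By (\ref{Zo}), $|N_{13}|,|N_{23}|\le32\gamma$. The unit vector $\bm v=\bm v_3$ therefore satisfies
\begin{equation}\label{vII}
|N\bm v|\le135\gamma,\qquad|\Pi\bm v|\le(53\gamma/b^2)^{1/3}.
\end{equation}

\head{Case III: $\ell_1\ge4$ and $\ell_2<1$.}
Now $Y\le3\ell_1$, so (\ref{est2}) gives
\begin{equation}\label{estIII}
|Z_{ij}|\le84\gamma\ell_1,\qquad b^2|e_3|\le b^2\ell_1\ell_2^2\le27\gamma,
\end{equation}
and $|\tr N|\le57\gamma$ by (\ref{trN}). From (\ref{Zd}),
\begin{multline}
(\lambda_1-\lambda_2-\lambda_3)N_{11}=2c_1+c_3(s_2+s_3)\\
+\lambda_1\tr N-Z_{22}-Z_{33}.
\end{multline}
The coefficient of $N_{11}$ has modulus at least $\ell_1/2$, so $|N_{11}|\le455\gamma$. Then (\ref{Zd}) gives $|N_{22}|,|N_{33}|\le200\gamma$, and (\ref{Zo}) gives $|N_{23}|\le84\gamma$. Choose a unit vector $\bm v$ in the plane of $\bm v_2,\bm v_3$ with $\bm v_1\cdot N\bm v=0$. It satisfies
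\begin{equation}\label{vIII}
|N\bm v|\le284\gamma,\qquad|\Pi\bm v|<1 .
\end{equation}

If $c_1\ne0$ we can also bound $Y$. We have $|e_1|\ge\ell_1/2$ and, by (\ref{est1}), $\ell_1Z_{11}\le18\gamma$. Hence (\ref{S3}) implies
\begin{equation}
\tfrac12|c_1|\ell_1\le20\gamma+169\gamma\,\ell_1\ell_2 .
\end{equation}
So either $\ell_1\le80\gamma/|c_1|$, or $\ell_2\ge|c_1|/(676\gamma)$, in which case (\ref{estIII}) bounds $\ell_1$. Either way,
\begin{equation}\label{YIII}
Y\le C'/b^2 .
\end{equation}

\head{Gauss's law.}
For a stationary field the Bianchi identity gives $\partial_kK_{ij}=\partial_jK_{ik}$. The same symmetry holds for $N$ and $\Pi$, so the matrix
\begin{equation}
B=c_1+\tfrac12N\times\Pi+\tfrac13c_3\cof\Pi
\end{equation}
is divergence free throughout the ball. Moreover ${\cal F}=c_0+B{:}\Pi$. For any constant vector $\bm a$, therefore,
\begin{equation}
{\cal F}=\nabla\cdot\big[\tfrac13c_0\bm x+B(\nabla\pi-\bm a)\big].
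\end{equation}
Conservation of $T_{\mu\nu}$ makes the integrals of $T^{ij}$ and of $T{:}\Pi$ vanish. The right side of (\ref{sca}) thus integrates to $-\xi M$, whatever the stresses in the source.

Take $\bm a$ to be the value of $\nabla\pi$ at one point of the sphere. Any other point is reached along an arc shorter than $4r_0$, so $|\nabla\pi-\bm a|\le4r_0\max\ell_1$, with the maximum taken over the sphere. The divergence theorem gives
\begin{equation}\label{gauss}
|\xi|A\le\tfrac16|c_0|+\max\|B\|\,\max\ell_1 .
\end{equation}
On the sphere, $2B=Z+c_1-\frac13c_3\cof\Pi$, with $Z$ the spatial matrix. The curvature enters (\ref{gauss}) only through $Z$, which we have bounded.

If $c_1\ne0$, Case I together with (\ref{est2}), (\ref{YII}) and (\ref{YIII}) shows that $\ell_1$ and $\|B\|$ are at most $C'/b^2$ everywhere on the sphere. This proves (i).

For (ii), suppose first that the whole sphere is in Case I. Then (\ref{gauss}) gives $|\xi|A\le C$. Otherwise some point is in Case II or III. Since $6\beta K=c_2-N$, the vector in (\ref{vII}) or (\ref{vIII}) obeys $|\beta K\bm v|\le50\gamma$. By (\ref{tidal}),
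\begin{equation}
\theta A\le|E\bm v|\le50\gamma/|\beta|+C|\beta|^{-2/3},
\end{equation}
which is (\ref{thm2}). This completes the proof.

\section{Spherically symmetric solutions}\label{sph}

We now show that the power in (\ref{thm2}) is optimal. Take $q=0$ and
\begin{equation}\label{family}
c_1,c_2,c_3>0,\quad c_2^2>c_1c_3,\quad c_4=0,\quad\xi<0 .
\end{equation}
At $\beta=0$ this is a quartic Galileon with a stable screened exterior \cite{NRT}. Consider a spherical dust source of radius $r_s$ and enclosed mass $M(r)$. Write $A(r)=M(r)/(8\pi r^3)$, and assume $0\le A(r)\le2A(r_s)$. The concave polynomial
\begin{equation}
Q(u)=(c_2+4u)(c_2-2u)-c_1c_3
\end{equation}
has roots $u_-<0<u_+$, namely
\begin{equation}
u_\pm=\tfrac18\Big(c_2\pm\sqrt{9c_2^2-8c_1c_3}\Big).
\end{equation}

\head{Proposition.} {\it Let $\beta\to0$ with the other couplings and $u_s=3\beta(r_V/r_s)^3\neq0$ held fixed. The asymptotically flat solution exists and is screened at the surface, with $\theta\to1$. For small enough $|\beta|$ it is stable at all $r>r_s$ if
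\begin{equation}\label{window}
u_-<3\beta\,(r_V/r_s)^3<u_+ ,
\end{equation}
and it has a gradient instability just outside the source if $u_s\notin[u_-,u_+]$.}

\smallskip
To prove this, let $(z,x,x)$ be the eigenvalues of $\Pi$, with $x=\pi'/r$ and $z=\pi''$. Let $y$ be the angular eigenvalue of $K$. The integrated field equations are \cite{KNT}
\begin{gather}
y=A+\tfrac13bx^3,\nonumber\\
A=\frac{c_1x+c_2x^2+\frac13c_3x^3-\frac23b^2x^5}{2|\xi|+2bx^2}.\label{Ax}
\end{gather}
On a range $0\le x\le{\rm const}\times|b|^{-1/3}$, both $bx^2$ and $b^2x^4$ tend to zero uniformly. The function (\ref{Ax}) is then increasing, and for a large enough constant it covers $[0,2A(r_s)]$. Its inverse defines the solution at all radii.

Put $u=by$, $p=c_2+4u$ and $w=c_2-2u$. Outside the source $u=bA(r)+{\cal O}(b)$, so $u$ lies between $0$ and $u_s$ up to a vanishing error. There the radial eigenvalue of $K$ is $-2y+bx^2z$, and $N$ has eigenvalues $(p-2b^2x^2z,w,w)$. Equations (\ref{Di}), (\ref{Zd}) and (\ref{star}) give exactly
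\begin{gather}
D_r=c_1+2wx+c_3x^2-2b^2x^4,\nonumber\\
zD_r=-x(2c_1+px).\label{z}
\end{gather}
By (\ref{Ax}), $ux=o(1)(1+x^2)$. Thus $D_r$ exceeds a positive multiple of $1+x^2$, and $z$ is bounded. At the surface $y=A+{\cal O}(1)$ and $x={\cal O}(A^{1/3})$, so (\ref{tidal}) gives $\theta\to1$.

All explicit $b^2$ terms in (\ref{Di}) and (\ref{S1}) are now $o(1)$, uniformly in $r>r_s$. The angular and temporal coefficients are
\begin{align}
D_\Omega&=c_1+px+z(w+c_3x)+o(1),\nonumber\\
D_0&=D_r+z(p+2c_3x)+o(1).
\end{align}
When $z$ is eliminated from $D_rD_\Omega$ the cubic terms cancel, leaving
\begin{equation}\label{DOm}
D_rD_\Omega=c_1^2+c_1px+Q(u)x^2+o(1)(1+x^2).
\end{equation}

Fix a large number $x_1$, independent of $\beta$. For $x\ge x_1$ we have $D_0>0$, and $D_\Omega$ has the sign of $Q(u)$ wherever $Q(u)$ is bounded away from zero. If $Q(u_s)<0$, then $D_\Omega<0$ near the surface, which is the stated instability. If $Q(u_s)>0$, concavity gives $D_\Omega>0$ for all $x\ge x_1$.

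For $x\le x_1$ we have $u\to0$, and the coefficients tend to their values at $\beta=0$. These are positive, by (\ref{family}), (\ref{DOm}) and
\begin{multline}
D_rD_0\big|_{\beta=0}=c_1^2+2c_1c_2x+(3c_2^2-2c_1c_3)x^2\\
+2c_2c_3x^3+c_3^2x^4 .
\end{multline}
Finally, $Z_{ij}$ is diagonal, and $(\sum_is_ik_i^2)^2\le\bm k^2\sum_is_i^2k_i^2$. Hence $D(0,\bm k)\ge\sum_iD_ik_i^2>0$ in every direction. The strict form of (\ref{nec}) holds, and the proposition follows.

\smallskip
This calculation shows why the condition $\beta\lesssim(r_s/r_V)^2$ is too weak. It keeps $\beta x^2$ small, and so protects the background profile. Stability also involves $N=c_2-6\beta K$, in which the tidal field competes with the cubic Galileon coupling. The instability sets in while the relative change of the profile is still only of order $r_s/r_V$.

\section{Discussion}

We have shown that the obstruction caused by the coupling $h^{\mu\nu}X^{(3)}_{\mu\nu}$ does not depend on spherical symmetry, on the choice of branch, or on neglecting the mixing with the graviton. When $\beta$, $\xi$ and $c_1$ are of order one, every sphere that surrounds a stationary source well inside its Vainshtein radius contains an unstable point. Changing the shape, rotation or pressure of the source does not help. The result includes the branch that cancels Newtonian gravity, and the scalar-tensor sector of the decoupling limit of massive gravity.

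For screened solutions the required tuning is $|\beta|\lesssim(r_s/r_V)^3$. With $\Lambda^3=\mpl H_0^2$ we have $(r_V/r_s)^3=\bar\rho/(2\rho_{\rm crit})$, where $\bar\rho$ is the mean density of the body and $\rho_{\rm crit}$ the critical density. For the Earth,
\begin{equation}
(r_s/r_V)^3\simeq3\times10^{-30},
\end{equation}
whereas the same inputs give $(r_s/r_V)^2\simeq2\times10^{-20}$ (Ref.~\cite{KNT} quotes $10^{-22}$ for the latter). With $\theta\simeq1$, the general bound (\ref{thm2}) reads $|\beta|\lesssim2\times10^{-28}\gamma$. For the family (\ref{family}), the window (\ref{window}) has its edges at $\beta\simeq10^{-30}u_\pm$.

The factor $\xi$ in the theorem cannot be removed. If $q=\xi=\alpha=0$ and $c_1>0$, then $\pi=0$ together with any solution of linearised GR is a stable solution. The self-accelerating backgrounds of Refs.~\cite{dRGHP,Mixed} likewise have a vanishing shifted coupling $\xi$ in (\ref{shift}). In these cases matter carries no scalar charge, and there is no fifth force to screen.

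Our results concern the effective theory (\ref{action}) and its short-wavelength modes. They do not cover excitations of the vector modes of massive gravity, or backgrounds on which first derivatives of the scalar are too large for (\ref{action}) to apply. We do not claim that the power $\beta^{-4}$ in (\ref{thm1}) or the constant in (\ref{thm2}) is optimal. The sum rules are algebraic, and they hold at any vacuum point of a time-dependent solution in a frame where $\Pi_{0i}=0$, with $q$ equal to the local value of $\Pi^0{}_0$. Extending the bounds to systems such as binaries would require control of that value and a substitute for Gauss's law, which we leave open.

\end{document}
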